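\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cS{\mathcal{S}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}

\title{Multidimensional strings of low substring complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, the worst-case space needed to store a $d$-dimensional string of given substring complexity. The case $d=1$ is due to Kociumaka, Navarro, and Prezza.

An array has substring complexity at most $\delta$ if, for every box shape, its number of distinct subarrays of that shape is at most $\delta$ times the volume of the box. For arrays with equal sides, $N$ cells, and $\sigma$ letters, we show that
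\[
\Theta\biggl(\delta\,\log\Bigl(\frac{2N\log\sigma}{\delta\log N}\Bigr)\Bigl(\frac{\log N}{\log\delta}\Bigr)^{d-1}\biggr)
\]
machine words are necessary and sufficient, and that within this space any cell can be read in time $O(\log N)$. We also find the optimal space for arbitrary side lengths and the worst-case size of a smallest two-dimensional macro scheme.

For $n\times n$ arrays with bounded $\delta\geq2$, the answer is $\Theta(\log^2 n)$ words. The previous bounds were $\Omega(\log n)$ and $O(\sqrt n\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

The substring complexity of a string is the least number $\delta$ such that, for every $k$, the string has at most $\delta k$ distinct substrings of length $k$. This quantity has been used to estimate the output size of compressors \cite{RRRS}, to design compressed indexes \cite{CEKNP,KK}, and to compare measures of repetitiveness \cite{KNP,Navarro}. Images, maps, and adjacency matrices are often repetitive as well \cite{BGGN}, and so the definition has been extended to arrays \cite{CM,CMRSU,RSU}.

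Kociumaka, Navarro, and Prezza \cite{KNP} settled the relation between $\delta$ and storage space in one dimension. For strings of length $n$ over $\sigma$ letters, they showed that $\Theta(\delta\log\frac{n\log\sigma}{\delta\log n})$ words are necessary in the worst case, and that this space suffices even if one requires fast access to individual letters. The purpose of this paper is to solve the same problem in every dimension.

Several tools of the one-dimensional theory are known to break down for $n\times n$ arrays.
\begin{itemize}
\item A string has an attractor of size $O(\delta\log n)$, and an attractor leads to a compact representation \cite{KP,KNP}. The identity matrix has bounded $\delta$, yet its attractors all have size $\Omega(n)$ \cite{CMRSU,RSU}.
\item Every macro scheme for a string has size $\Omega(\delta)$. A matrix may have a macro scheme that is polynomially smaller than $\delta$ \cite{CMRSU,RSU}.
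\item The block tree of a string \cite{BlockTrees} occupies $O(\delta\log n)$ words \cite{KNP}. For the two-dimensional block tree \cite{BGGN}, the bound of Carfagna and Manzini \cite{CM} is $O((\delta+\sqrt{n\delta})\log(n/\sqrt\delta))$.
\end{itemize}
The last bound holds even if $\delta$ is defined using only square submatrices, and under that definition $\Omega(\sqrt n)$ words can be necessary when $\delta$ is bounded \cite{CM}. However, the examples showing this have large complexity once rectangles are counted \cite{RSU}. The question of whether the space in the last bound can be reduced is recorded by De and Kempa \cite{DK}, who attribute it to \cite{CMRSU}. Both of those papers give structures whose size is bounded in terms of a grammar for the matrix. To our knowledge, every earlier bound in terms of $\delta$ contains a power of $n$ (see also \cite{GGST}).

Our setting is the following. Fix $d\geq2$ and integers $n_1\geq\dots\geq n_d\geq1$ with product $N\geq4$, and let $D=\prod_i[0,n_i)\subset\Z^d$. A \emph{string} is a map $T$ from $D$ to a finite alphabet. For a vector $k$ of positive integers, let $P_T(k)$ be the number of distinct $k_1\times\dots\times k_d$ subarrays of $T$. As in \cite{CMRSU,RSU}, the \emph{substring complexity} of $T$ is
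\[
\delta(T)=\max_k\frac{P_T(k)}{k_1\cdots k_d}.
\]
Let $\cS(\sigma,\delta)$ be the set of strings $T:D\to\{0,\dots,\sigma-1\}$ with $\delta(T)\leq\delta$. We assume that
\begin{equation}\label{Eqn:Range}
2\leq\sigma\leq\delta\leq N/\log_\sigma N .
\end{equation}
This is the natural range, since $T$ uses at most $\delta(T)$ letters, and since at the upper end our lower bound already has the order of the uncompressed size $N\log\sigma$. With logarithms in base $2$, define
\[
\Lambda=\log\frac{2N\log\sigma}{\delta\log N}\qquad\text{and}\qquad K=\prod_{i=2}^d\bigl(1+\log_\delta n_i\bigr).
\]
All implied constants in this paper depend only on $d$, and a word has $\Theta(\log N)$ bits.

Our first result gives the number of bits needed to specify a string in $\cS(\sigma,\delta)$.

\begin{thm}\label{Thm:Count}
For all parameters satisfying \eqref{Eqn:Range},
\[
\log|\cS(\sigma,\delta)|=\Theta(\delta\Lambda K\log N).
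\]
\end{thm}

Thus the optimal space is the one-dimensional bound of $\delta\Lambda$ words multiplied by $K$. The factor $K$ is bounded when $\delta$ is a fixed power of $N$, and it is largest for the most repetitive strings. For example, for $2\leq\delta\leq n$, the number of binary $n\times n$ matrices with substring complexity at most $\delta$ is $2^{\Theta(\delta\log^3n/\log\delta)}$.

Our second result shows that a string can be queried within the optimal space. By \emph{random access} we mean computing $T(x)$ from $x$ on a word RAM.

\begin{thm}\label{Thm:Access}
Assume \eqref{Eqn:Range}. Every $T$ in $\cS(\sigma,\delta)$ can be stored
\begin{enumerate}
\item in $O(\delta\Lambda K)$ words, with random access in time $O(\Lambda(1+\log_\delta n_2))$;
\item in $O(\delta\Lambda(\log_\delta N)^{d-1})$ words, with random access in time $O(\Lambda)$.
\end{enumerate}
\end{thm}

The space in (1) is always optimal. The space in (2) is optimal whenever the shortest side is at least a fixed power of $N$, and in particular when all sides are equal. Note that $\Lambda\leq\log N$.

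We turn last to macro schemes, which describe a string by copying pieces of it from one place to another \cite{SS}. For $d=2$, let $b(T)$ be the least number of phrases in a macro scheme for $T$, in the sense of \cite{CMRSU,RSU} (see Section \ref{Sect:Macro} for the definition).

\begin{thm}\label{Thm:Macro}
Let $d=2$ and $2\leq\delta\leq N/2$. Then the maximum of $b(T)$ over all strings on $D$ with $\delta(T)\leq\delta$ is
\[
\Theta\Bigl(\delta\log\Bigl(\frac{2N}{\delta}\Bigr)\bigl(1+\log_\delta n_2\bigr)\Bigr).
\]
\end{thm}

In particular, the largest value of $b(T)/\delta(T)$ for $n\times n$ matrices is $\Theta(\log^2n)$. So the polynomial gap between these two measures occurs in only one direction.

The paper is arranged as follows. Section \ref{Sect:Prelim} collects notation and elementary estimates. Section \ref{Sect:Upper} contains the upper bounds and the proof of Theorem \ref{Thm:Access}. Its basic component is the block tree of \cite{BlockTrees,BGGN}, analyzed away from the boundary as in \cite{CM,KNP}. The use of pointers to first occurrences to count $d$-dimensional patterns, with separate treatment of the faces of the domain, also appears in work of McGoff and Pavlov \cite{MP}, for subcubes of a single size. The new element here is a family of trees, with different orders and block shapes, that pass their boundary cases to one another. In Section \ref{Sect:Lower} we prove the lower bounds, using random strings that extend the sparse one-dimensional examples of \cite{KNP}, and we complete the proofs of Theorems \ref{Thm:Count} and \ref{Thm:Macro}. Section \ref{Sect:Discussion} lists some remaining questions.

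\section{Preliminaries}\label{Sect:Prelim}

This section fixes terminology and records the estimates that we need later.

\subsection{Basic notation}

\subsubsection{Boxes and faces}
Intervals of coordinates are subsets of $\Z$, the elements of $D$ are called \emph{cells}, and $\1=(1,\dots,1)$. A \emph{shape} is a vector $k$ of $d$ positive integers, and its \emph{volume} is $|k|=k_1\cdots k_d$. Let $Q(k)=\prod_i[0,k_i)$. The set $y+Q(k)$ is the \emph{box} with shape $k$ and \emph{corner} $y$. The \emph{content} of a box in $D$ is the restriction of $T$ to it, considered up to translation.

A shape $k$ is \emph{dyadic} if each $k_i$ is a power of two less than $2n_i$. For each $i$, the domain $D$ has two \emph{$i$-faces}, given by $x_i=0$ and $x_i=n_i-1$. The distances from a cell $x$ to these faces are $x_i$ and $n_i-1-x_i$.

\subsubsection{Macro schemes}\label{Sect:Macro}
A \emph{macro scheme} for $T$ is a partition of $D$ into boxes, called \emph{phrases}. Each phrase is either a single cell whose letter is given explicitly, or is assigned a \emph{source}, which is a different translate of the phrase inside $D$ with the same content. A cell in a phrase of the second kind points to the corresponding cell of the source. It is required that following pointers from any cell leads to an explicit cell.

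\subsection{Two probabilistic inequalities}
We use Harris's inequality \cite{Harris}: if a random subset of a finite set contains its elements independently, and the events $G_1,\dots,G_t$ are preserved under removing elements, then
\begin{equation}\label{Eqn:Harris}
\P(G_1\cap\dots\cap G_t)\geq\P(G_1)\cdots\P(G_t).
\end{equation}
We also use the Chernoff bound (see \cite{McDiarmid}): if $Y$ is a sum of independent random variables with values in $[0,a]$, then
\begin{equation}\label{Eqn:Chernoff}
\P(Y\leq\E Y/2)\leq\exp\bigl(-\E Y/(8a)\bigr).
\end{equation}

\subsection{A lemma on harmonic sums}
The next estimate is used in Section \ref{Sect:Small} with $\theta$ close to one.

\begin{lemma}\label{Lemma:Harmonic}
Let $k$ be a positive integer, and let $S(u)=\sum_{t=u}^{u+k-1}1/t$ for integers $u\geq1$. Then for $1<\theta\leq2$ and $a\geq0$,
\[
\sum_{u\geq1}S(u)^\theta\leq\frac{10k}{\theta-1}
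\qquad\text{and}\qquad
\sum_{u\geq1}\min\bigl(1,a^2S(u)^2\bigr)\leq10ka^\theta .
\]
\end{lemma}
\begin{proof}
For $u\leq k$ we have $S(u)\leq1+\ln(2k/u)$. Hence these terms contribute at most $k\int_0^1(1+\ln(2/t))^2\,dt\leq9k$ to the first sum. Since $S(u)\leq k/u$ for all $u$, the terms with $u>k$ contribute at most $k/(\theta-1)$. This proves the first inequality.

If $a\leq1$, then the first inequality with exponent $2$ bounds the second sum by $10ka^2\leq10ka^\theta$. If $a\geq1$, then the second sum is at most $\int_0^\infty\min(1,(ak/u)^2)\,du=2ak\leq10ka^\theta$.
\end{proof}

\section{Representations and random access}\label{Sect:Upper}

A block tree replaces each block of a grid by a pointer to the first occurrence of its content, and it subdivides the blocks that those occurrences meet. A first occurrence far from the boundary lies in many other first occurrences, so few blocks are subdivided on account of such occurrences. This reasoning fails near the boundary, which is the source of the term $\sqrt{n\delta}$ in \cite{CM}. We leave most boundary blocks undivided and hand the query to another tree, built for a region that is thin in the direction of the nearby face. The meaning of ``first'' is chosen separately for each tree, in such a way that the regions shrink in volume at every transfer.

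Sections \ref{Sect:First} and \ref{Sect:Trees} describe a single tree, and Section \ref{Sect:Frames} describes the regions. We assemble these in Section \ref{Sect:Assemble} and prove Theorem \ref{Thm:Access} in Section \ref{Sect:AccessProof}.

Until Section \ref{Sect:AccessProof}, we assume that every $n_i$ is a power of two and that $\delta(T)\leq\delta$, where $\delta\geq2$. We allow $N$ to be any upper bound for $|D|$. We also fix a real number $g$ with $1\leq g\leq\min(\log N,N/\delta)$ such that $g$ letters fit in $O(1)$ words, and we put $\Lambda=\log(2N/(g\delta))$. The choice $g=\log_\sigma N$ gives the value of $\Lambda$ in the introduction. Observe that
\begin{equation}\label{Eqn:Dichotomy}
\log_\delta N\leq2\qquad\text{or}\qquad\log N=O(\Lambda),
\end{equation}
according to whether $\delta\geq\sqrt N$ or not.

\subsection{First occurrences}\label{Sect:First}
Let $\prec$ be a translation-invariant total order on $\Z^d$. For a box $B\subset D$, let $B^*$ be the translate of $B$ inside $D$ that has the same content and the least corner. Thus $B^*=B-v$ for a vector $v$ such that $x-v\preceq x$ for every $x$. We call $B$ a \emph{first} box if $B^*=B$. There are exactly $P_T(k)$ first boxes of shape $k$. Moreover, any box in $D$ that contains a first box is itself first, because an earlier occurrence of the larger box would give an earlier occurrence of the smaller one.

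Let $s$ be a dyadic shape. The \emph{$s$-blocks} are the boxes of shape $s$ in $D$ whose corner $y$ satisfies $s_i\mid y_i$ for all $i$; they partition $D$. A box of shape $s$ in $D$ is \emph{close} to an $i$-face if $s_i>1$ and one of its cells is at distance less than $s_i$ from that face. In this case all of its cells are at distance less than $2s_i$ from the face. A box that is close to no face is \emph{interior}.

The following lemma is the counting argument of \cite{CM,KNP}, stated for arbitrary shapes and orders.

\begin{lemma}\label{Lemma:Marked}
For every dyadic shape $s$, at most $6^d\delta$ of the $s$-blocks meet an interior first box of shape $s$.
\end{lemma}
\begin{proof}
An interior first box of shape $s$ is contained in $|s|$ boxes of shape $2s-\1$. All of them lie in $D$, and so all of them are first. Hence each block in question meets at least $|s|$ first boxes of shape $2s-\1$. On the other hand, there are $P_T(2s-\1)\leq2^d\delta|s|$ such boxes, and each of them meets at most $3^d$ blocks.
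\end{proof}

\subsection{Block trees}\label{Sect:Trees}
Consider a sequence of dyadic shapes in which each term arises from the previous one by halving one or more coordinates, until the shape $\1$ is reached. To \emph{trim} the sequence is to keep the part $s^0,\dots,s^m$ that runs from the first term of volume at most $N/\delta$ to the first term of volume at most $g$. Then $m\leq\Lambda$. If $s^0$ is not the initial term of the sequence, then $|s^0|>2^{-d}N/\delta$, and so there are at most $2^d\delta$ blocks of shape $s^0$.

We refer to the $s^\ell$-blocks as the blocks of \emph{level} $\ell$. The \emph{children} of a block are the blocks of the next level that it contains.

\begin{defn}
A \emph{tree} is specified by an order $\prec$, a trimmed sequence $s^0,\dots,s^m$, a set of \emph{entry} blocks, and a set of \emph{extra} blocks. A block of level $\ell<m$ is \emph{marked} if it is extra or meets an interior first box of shape $s^\ell$. A block is \emph{stored} if it is an entry block or a child of a marked block.
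\end{defn}

The next lemma says that a tree either answers a query or moves it close to the boundary.

\begin{lemma}\label{Lemma:Search}
A tree with $E$ entry and extra blocks in total has $O(E+\delta\Lambda)$ stored blocks. There are records of $O(1)$ words, one for each stored block, that support the following search. Given the record of an entry block and a cell $x$ in that block, the search descends through consecutive levels, spending constant time on each. It either returns $T(x)$, or \emph{exits} at some level $\ell<m$ and returns a cell $y$ and an $i$-face such that
\begin{enumerate}
\item $y\preceq x$ and $T(y)=T(x)$;
\item the block of level $\ell$ containing $y$ is not marked;
\item $s_i^\ell>1$, and $y$ is at distance less than $2s^\ell_i$ from the face.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of stored blocks is bounded by Lemma \ref{Lemma:Marked}, since each block has at most $2^d$ children. The record of a stored block of level $m$ is its content, which has at most $g$ letters. The record of any other stored block $B$ consists of the vector $v$ with $B^*=B-v$, a face to which $B^*$ is close (if there is one), and pointers to the children of the marked blocks of the same level that meet $B^*$. There are at most $4^d$ such pointers.

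Suppose that the search holds a cell $z$ in a stored block $B$ of level $\ell$; initially $z=x$. If $\ell=m$, it reads $T(z)$ from the record. Otherwise it computes $y=z-v$, which satisfies $y\preceq z$ and $T(y)=T(z)$. If the block of level $\ell$ containing $y$ is marked, the search continues with $y$ in the appropriate child. If that block is not marked, then the first box $B^*$, which meets it, cannot be interior. The search then exits with $y$ and the recorded face.
\end{proof}

\subsection{Frames}\label{Sect:Frames}
Let $\rho$ be the least power of two that is at least $\max(2d,\delta^{1/(2d^2)})$, and let $J_i=\lceil\log_\rho n_i\rceil$. Then
\begin{equation}\label{Eqn:Rho}
\rho^{d(d+1)}=O(\delta)\qquad\text{and}\qquad J_i+1=O(1+\log_\delta n_i).
\end{equation}

\begin{defn}
Let $I\subset\{1,\dots,d\}$. A \emph{frame} $F$ over $I$ consists of an $i$-face and an integer $j_i\in[0,J_i]$ for each $i\in I$. Its \emph{rank} is $\sum_{i\in I}j_i$.
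\end{defn}

When working with a frame, we reflect coordinates so that its faces are given by $x_i=0$. In these coordinates, let $\varphi_F(x)=\sum_{i\in I}x_i\rho^{-j_i}$, and define
\begin{align*}
R(F)&=\{x\in D: x_i<\rho^{j_i}\text{ for all }i\in I\},\\
\Delta(F)&=\{x\in D:\varphi_F(x)<d\}.
\end{align*}
Let $\prec_F$ order $\Z^d$ by the value of $\varphi_F$, with ties broken lexicographically. This order is translation invariant, and
\begin{equation}\label{Eqn:Simplex}
x\in R(F),\quad y\in D,\quad y\preceq_Fx\quad\Longrightarrow\quad y\in\Delta(F).
\end{equation}
A frame with $j_i=J_i$ for all $i\in I$ has $R(F)=D$.

By \eqref{Eqn:Simplex}, a search that uses $\prec_F$ cannot move far from $R(F)$ in any direction. The following lemma turns this fact into a decrease in rank.

\begin{lemma}\label{Lemma:Transfer}
Let $F$ be a frame over $I$, let $i\in I$, and let $a\in[0,j_i]$ be an integer. Suppose that $y\in\Delta(F)$ is at distance less than $\rho^a$ from a given $i$-face. Then one can compute in constant time a frame $F'$ over $I$ such that $y\in R(F')$ and
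\[
\rank F'\leq\rank F-(j_i-a)+d-1 .
\]
\end{lemma}
\begin{proof}
In direction $i$, let $F'$ have the given face and $j'_i=a$. In every other direction $l\in I$, keep the face of $F$ and let $j'_l=\min(j_l+1,J_l)$. Since $y\in\Delta(F)$, we have $y_l<d\rho^{j_l}\leq\rho^{j_l+1}$. We also have $y_l<n_l\leq\rho^{J_l}$. Hence $y\in R(F')$, and the bound on the rank is immediate.
\end{proof}

\subsection{Assembling the trees}\label{Sect:Assemble}

\subsubsection{Arbitrary side lengths}
Our first construction uses regions that extend through the whole of $D$ in its longest direction. It halves the blocks in that direction before any other, and so it can afford to mark all relevant blocks near the two $1$-faces.

\begin{prop}\label{Prop:First}
The string $T$ can be stored in $O(\delta\Lambda K)$ words, with random access in time $O(\Lambda(1+\log_\delta n_2))$.
\end{prop}
\begin{proof}
Let $I=\{2,\dots,d\}$. By \eqref{Eqn:Rho}, there are $O(K)$ frames over $I$. We build one tree for each frame $F$, using the order $\prec_F$.

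Let $w_i=\max(1,\rho^{j_i-d-1})$ for $i\in I$, and note that $w_i\leq n_i$. Start from the shape $(n_1,w_2,\dots,w_d)$, repeatedly halve the first coordinate that exceeds $1$, and trim the resulting sequence. The entry blocks are the blocks of level $0$ in $R(F)$, and they partition $R(F)$. Their number is at most $\rho^{(d+1)(d-1)}$ if $s^0$ is the initial shape, and at most $2^d\delta$ otherwise. In both cases it is $O(\delta)$.

At each level $\ell<m$ with $s_1^\ell>1$, the extra blocks are those that meet $\Delta(F)$ and contain a cell at distance less than $2s_1^\ell$ from a $1$-face. At such a level, $s_i^\ell=w_i$ for all $i\in I$. An extra block therefore has at most $4$ possible positions in direction $1$ and at most $d\rho^{d+1}$ in each other direction. So there are $O(\delta)$ extra blocks on each level. By Lemma \ref{Lemma:Search}, each tree occupies $O(\delta\Lambda)$ words, which gives the space bound. We keep the frames, and the entry blocks of each frame, in arrays, so that they can be located in constant time.

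To compute $T(x)$ for $x\in R(F)$, search the tree of $F$. Suppose that the search exits at level $\ell$ with a cell $y$ and an $i$-face. By \eqref{Eqn:Simplex}, we have $y\in\Delta(F)$. If $i=1$, then the block containing $y$ is extra, contrary to Lemma \ref{Lemma:Search}(2). Hence $i\in I$. Since $1<s_i^\ell\leq w_i$, we have $j_i>d+1$ and $2s_i^\ell\leq\rho^{j_i-d}$. Lemma \ref{Lemma:Transfer}, with $a=j_i-d$, provides a frame $F'$ of smaller rank with $y\in R(F')$, and we continue with $y$ and $F'$.

Starting from a frame with $R(F)=D$, we obtain the answer after at most $1+\sum_{i\in I}J_i=O(1+\log_\delta n_2)$ searches, each of which takes time $O(\Lambda)$.
\end{proof}

\subsubsection{Faster access}
In the second construction, all directions are halved together. A long search then ends very close to a face, and the resulting drop in rank pays for the time spent. There are more frames than before, but frames with the same proportions can share a tree.

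\begin{prop}\label{Prop:Second}
The string $T$ can be stored in $O(\delta\Lambda(\log_\delta N)^{d-1})$ words, with random access in time $O(\Lambda)$.
\end{prop}
\begin{proof}
Let $I=\{1,\dots,d\}$. Call two frames equivalent if they have the same faces and their vectors $j$ differ by a multiple of $\1$. Equivalent frames have proportional functions $\varphi_F$, and hence the same order. There are at most $2^d(2J_1+1)^{d-1}=O((\log_\delta N)^{d-1})$ classes. Each class has at most $J_1+1$ frames, which is $O(\Lambda)$ by \eqref{Eqn:Dichotomy} and \eqref{Eqn:Rho}.

For a frame $F$ and an integer $t\geq0$, define a dyadic shape $s(F,t)$ by
\[
s(F,t)_i=\max\bigl(1,2^{-t}\rho^{j_i-d-1}\bigr).
\]
If $F_0$ is the frame of largest rank in the class of $F$, then $(s(F,t))_{t\geq0}$ is a tail of $(s(F_0,t))_{t\geq0}$. We build one tree for each class, using its common order, the trimmed sequence of $F_0$, and no extra blocks.

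The entry blocks are chosen as follows. For each $F$ in the class, let $t_F$ be the least $t$ with $|s(F,t)|\leq N/\delta$, and partition $R(F)$ into $s(F,t_F)$-blocks. There are at most $\rho^{d(d+1)}$ of them if $t_F=0$, and at most $2^d\delta$ otherwise. If their volume is at most $g$, we store their contents, and queries to $F$ are answered directly. Otherwise their shape is one of the levels of the tree, and we declare them to be entry blocks. Each frame thus contributes $O(\delta)$ blocks. By Lemma \ref{Lemma:Search}, each class occupies $O(\delta\Lambda)$ words, which gives the space bound.

Queries proceed as in Proposition \ref{Prop:First}. Suppose that a search from $x\in R(F)$ exits at the level with shape $s(F,t)$, returning a cell $y\in\Delta(F)$ and an $i$-face. This search takes time $O(1+t)$. Since $s(F,t)_i>1$, we have
\[
1<2s(F,t)_i=2^{1-t}\rho^{j_i-d-1}\leq\rho^a,\qquad\text{where }a=j_i-d-\lfloor t/\log\rho\rfloor .
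\]
Lemma \ref{Lemma:Transfer} then lowers the rank by at least $1+\lfloor t/\log\rho\rfloor\geq(1+t)/\log\rho$. Hence the searches that exit take total time
\[
O\Bigl(\log\rho\sum_iJ_i\Bigr)=O(\log N),
\]
and the final search takes time $O(\Lambda)$. By \eqref{Eqn:Dichotomy}, it remains only to consider the case $\log_\delta N\leq2$. In that case $\sum_iJ_i=O(1)$, so there are $O(1)$ searches, each taking time $O(\Lambda)$.
\end{proof}

\subsubsection{Macro schemes}
For $d=2$, the regions in Proposition \ref{Prop:First} are strips, and this lets us turn the trees into a partition of $D$.

\begin{prop}\label{Prop:Macro}
If $d=2$, then $b(T)=O(\delta K\log(2N/\delta))$.
\end{prop}
\begin{proof}
Take the trees of Proposition \ref{Prop:First} with $g=1$. Fix a frame $F$. Starting from its entry blocks, repeatedly replace marked blocks by their children. This partitions $R(F)$ into $O(\delta\log(2N/\delta))$ stored blocks, which we call pieces. The pieces of level $m$ are single cells, and we make them explicit. Every other piece $B$ is unmarked, and there are two possibilities.

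If $B^*\neq B$, we give $B$ the source $B^*$. Since $\varphi_F$ is a positive multiple of $x_2$, we have $B^*\subset R(F)$. If $B^*=B$, then $B$ is an unmarked first box, so it is not interior. It is not close to a $1$-face, since it would then be extra. Hence it is close to a $2$-face, and as in Proposition \ref{Prop:First}, it lies in the region of a frame of smaller rank.

List the frames in order of nondecreasing rank, and let $Z(F)$ be the part of $R(F)$ that lies in no earlier region. Every region is a strip along one of the two $2$-faces, so $Z(F)$ is a box or is empty. The sets $Z(F)$ partition $D$. Our phrases are the nonempty intersections of $Z(F)$ with the pieces of $F$, with sources restricted accordingly. Unmarked pieces with $B^*=B$ contribute no phrase. A pointer from a cell of $Z(F)$ leads either to $Z(F')$ for an earlier frame $F'$, or to a cell of $Z(F)$ that is smaller under $\prec_F$. Thus the pointers have no cycles, and we have a macro scheme. As there are $O(K)$ frames, it has the stated size.
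\end{proof}

\subsection{Proof of Theorem \ref{Thm:Access}}\label{Sect:AccessProof}
We now drop the assumption that the sides are powers of two, and we return to $N=|D|$.

\begin{proof}[Proof of Theorem \ref{Thm:Access}]
Cover $D$ by $2^d$ boxes with side lengths $2^{\lfloor\log n_i\rfloor}$, one at each corner. The restriction of $T$ to each of them has substring complexity at most $\delta$. Let $g=\log_\sigma N$. Condition \eqref{Eqn:Range} and $N\geq4$ imply that $\sigma\leq N$, so $1\leq g\leq\min(\log N,N/\delta)$. Applying Propositions \ref{Prop:First} and \ref{Prop:Second} to each box proves (1) and (2).
\end{proof}

\section{Counting strings}\label{Sect:Lower}

The lower bounds come from random strings in which most letters are zero. To see how the factor $K$ arises, suppose that all sides equal $n$ and that a cell $x$ is nonzero with probability about $\mu/(x_1\cdots x_d)$. Such a string has about $\mu\log^dn$ nonzero cells, and a typical one carries on the order of $\log n$ bits. Boxes of shape $k$ with at most one nonzero cell have only $|k|+1$ possible contents. The corners of the remaining boxes lie mostly below a hyperbolic surface, in a set of volume about $\mu(\log\mu)^{d-1}|k|$. This suggests taking $\mu$ to be about $\delta/(\log\delta)^{d-1}$.

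Section \ref{Sect:CountingLemma} reduces the problem to first moment estimates. We carry these out for small $\delta$ in Section \ref{Sect:Small} and for large $\delta$ in Section \ref{Sect:Large}. Throughout, we assume \eqref{Eqn:Range} and set $\varepsilon=1/(4d)$. The phrase ``for large $N$'' means that $N$ exceeds a constant depending only on $d$.

\subsection{A counting lemma}\label{Sect:CountingLemma}
Let $q$ be an integer with $1\leq q<\sigma$, and let $p$ be a function on $D$ with $0\leq p\leq1/2$. Define a random string $T$ with independent letters: $T(x)=0$ with probability $1-p(x)$, and otherwise $T(x)$ is uniform in $\{1,\dots,q\}$. Let
\[
H=\sum_{x:\,p(x)>0}p(x)\log\frac{q}{p(x)} .
\]
Suppose that a threshold $h_k\geq0$ is given for each dyadic shape $k$. Let $X_k$ be the number of cells $y$ such that $(y+Q(k))\cap D$ contains more than $h_k$ nonzero cells, and define
\[
\eta_k=\frac{2^{d+2}\,\E X_k}{\delta|k|}.
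\]
For a shape $k$ with $k_i\leq n_i$ for all $i$, let $\hat k$ be the dyadic shape obtained by rounding each coordinate up to a power of two.

When $\delta$ is bounded, we cannot expect all of the $X_k$ to be small with high probability. The following lemma shows that a rather small probability is enough.

\begin{lemma}\label{Lemma:Counting}
Suppose that the following conditions hold.
\begin{enumerate}
\item If $p(x)>0$, then $q/p(x)\leq N^2$.
\item If $k$ fits in $D$ and $|k|\geq2$, then at most $\frac34\delta|k|$ maps $Q(k)\to\{0,\dots,q\}$ have at most $h_{\hat k}$ nonzero values.
\item Every $\eta_k$ is at most $1/2$, and $1+2\sum_k\eta_k\leq H/(16\log N)$, where the sum is over dyadic shapes.
\end{enumerate}
Then $\log|\cS(\sigma,\delta)|\geq H/4$.
\end{lemma}
\begin{proof}
For dyadic $k$, let $G_k$ be the event that $X_k\leq2^{-d-2}\delta|k|$, and let $G$ be the intersection of these events. A box of shape $k$ with more than $h_{\hat k}$ nonzero cells has its corner counted by $X_{\hat k}$. Hence on $G$, condition (2) and the inequality $|\hat k|\leq2^d|k|$ give
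\[
P_T(k)\leq\tfrac34\delta|k|+X_{\hat k}\leq\delta|k|
\]
whenever $k$ fits in $D$ and $|k|\geq2$. Also $P_T(\1)\leq\sigma\leq\delta$. Thus $T\in\cS(\sigma,\delta)$ on $G$.

Each $G_k$ is preserved when nonzero cells are changed to zero, and $\P(G_k)\geq1-\eta_k$ by Markov's inequality. Let $\beta=H/(16\log N)$. By \eqref{Eqn:Harris} and condition (3),
\[
\P(G)\geq\prod_k(1-\eta_k)\geq\exp\Bigl(-2\sum_k\eta_k\Bigr)\geq e^{1-\beta}.
\]

Now let $Y$ be the sum of $\log(q/p(x))$ over the nonzero cells $x$ of $T$. Then $\E Y=H$, and by condition (1) and \eqref{Eqn:Chernoff}, we have $\P(Y\leq H/2)\leq e^{-\beta}$. So the event $G\cap\{Y>H/2\}$ has probability at least $e^{-\beta}$. Each individual string in this event has probability at most $2^{-Y}<2^{-H/2}$. The event therefore contains at least $2^{H/2}e^{-\beta}\geq2^{H/4}$ strings.
\end{proof}

\subsection{Small complexity}\label{Sect:Small}
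The next proposition carries out the construction outlined above. It uses only two letters, and in directions shorter than $\delta$ it spreads the nonzero cells uniformly.

\begin{prop}\label{Prop:Small}
If $\delta\leq N^{1-\varepsilon}$, then $\log|\cS(\sigma,\delta)|=\Omega(\delta K\log^2N)$ for large $N$.
\end{prop}
\begin{proof}
Let $\lambda=\log\delta\geq1$. Let $r$ be the largest index with $n_r\geq\delta$, or let $r=1$ if there is none. Define
\[
\mu=\frac{c\,\delta}{\lambda^{r-1}}\qquad\text{and}\qquad M=\prod_{i=1}^r\log n_i,
\]
where $c\in(0,1]$ will be chosen in terms of $d$ alone. Since $\log n_1\geq(\log N)/d$ and $K\leq2^{d-1}\prod_{i=2}^r(\log n_i)/\lambda$, we have
\begin{equation}\label{Eqn:MuM}
\mu M\geq c\,2^{1-d}d^{-1}\,\delta K\log N .
\end{equation}

For $i\leq r$ and $t\in[0,n_i)$, let $f_i(t)=1/(t+1)$ if $t+1\geq n_i^{1-\varepsilon/2}$, and let $f_i(t)=0$ otherwise. For $i>r$ and $t\in[0,n_i)$, let $f_i(t)=1/n_i$. Extend each $f_i$ by zero to all of $\Z$. We apply Lemma \ref{Lemma:Counting} with
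\[
q=1,\qquad h_k=1,\qquad p(x)=\mu\prod_{i=1}^df_i(x_i).
\]
If $p(x)>0$, then $\mu/N\leq p(x)\leq\delta N^{-1+\varepsilon/2}\leq N^{-\varepsilon/2}$. As $\mu\geq c\,2^\lambda/\lambda^{d-1}$ is bounded away from zero, we see that $p\leq1/2$ and that condition (1) holds for large $N$. Condition (2) holds because $|k|+1\leq\frac34\delta|k|$ when $|k|\geq2$.

For $i\leq r$, we have $n_i\geq2$ and
\[
\sum_tf_i(t)\geq\max\Bigl(\frac1{n_i},\ \frac\varepsilon2\ln n_i-1\Bigr)=\Omega(\log n_i).
\]
For $i>r$ this sum equals $1$. Hence there is a constant $c_1>0$, independent of $c$, such that
\begin{equation}\label{Eqn:HSmall}
H\geq c_1\mu M\log N .
\end{equation}

It remains to check condition (3). Fix a dyadic shape $k$, and let $A_i(u)=\sum_{t=u}^{u+k_i-1}f_i(t)$. The expected number of nonzero cells in $y+Q(k)$ is $\mu\prod_iA_i(y_i)$, and the probability of having two or more is at most the square of this number. Therefore
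\[
\E X_k\leq\sum_{y\in D}\min\Bigl(1,\ \mu^2\prod_iA_i(y_i)^2\Bigr).
\]
Let $\theta=1+1/\lambda$. For $i\leq r$ we have $A_i(u)\leq S(u+1)$, where $S$ is defined as in Lemma \ref{Lemma:Harmonic} with $k_i$ in place of $k$. We sum over $y_1$ by the second inequality of that lemma, and then over $y_2,\dots,y_r$ by the first. For $i>r$ we have $A_i\leq1$, and so $\sum_uA_i(u)^\theta\leq\sum_uA_i(u)\leq k_i$. Altogether,
\[
\E X_k\leq10k_1\mu^\theta\prod_{i=2}^d\sum_{u\geq0}A_i(u)^\theta\leq10^d\mu^\theta\lambda^{r-1}|k| .
\]
Since $\mu^{1/\lambda}\leq(c\delta)^{1/\lambda}=2c^{1/\lambda}$, there is a constant $C_1$, independent of $c$, such that
\begin{equation}\label{Eqn:Eta}
\eta_k\leq C_1c^{1/\lambda}\mu\lambda^{r-1}/\delta\leq C_1c .
\end{equation}
The number of dyadic shapes is at most $\prod_i(2+\log n_i)\leq3^dM\lambda^{d-r}$. By the first inequality in \eqref{Eqn:Eta},
\[
\sum_k\eta_k\leq3^dC_1\bigl(c^{1/\lambda}\lambda^{d-1}2^{-\lambda}\bigr)\mu M .
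\]
The expression in parentheses tends to zero as $c\to0$, uniformly in $\lambda\geq1$. Indeed, $\lambda^{d-1}2^{-\lambda}$ is small for large $\lambda$, and $c^{1/\lambda}\to0$ uniformly for bounded $\lambda$. We may thus fix $c$ so that $C_1c\leq1/2$ and $2\sum_k\eta_k\leq c_1\mu M/32$. By \eqref{Eqn:MuM}, we also have $1\leq c_1\mu M/32$ for large $N$. Now \eqref{Eqn:HSmall} gives condition (3), and the proposition follows from Lemma \ref{Lemma:Counting}, \eqref{Eqn:MuM}, and \eqref{Eqn:HSmall}.
\end{proof}

\subsection{Large complexity}\label{Sect:Large}
For large $\delta$ the factor $K$ is bounded, but a nonzero cell may carry far fewer than $\log N$ bits. We compensate by using larger thresholds and a density that is periodic in the first direction.

\begin{prop}\label{Prop:Large}
If $\delta>N^{1-\varepsilon}$, then $\log|\cS(\sigma,\delta)|=\Omega(\delta\Lambda\log N)$ for large $N$.
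\end{prop}
\begin{proof}
Define
\[
\tau=\min(\sigma,\lfloor N^{1/8}\rfloor),\qquad q=\tau-1,\qquad\gamma=\log_\tau N,\qquad w=\lceil2^{d+6}N/\delta\rceil .
\]
Recall that $N/\delta<N^\varepsilon$, $\varepsilon\leq1/8$, and $n_1\geq N^{4\varepsilon}$. For large $N$, it follows that
\begin{equation}\label{Eqn:Params}
\tau\geq2,\qquad8\leq\gamma\leq9\log_\sigma N,\qquad w\leq\min(n_1,N^{1/4}),\qquad\frac{w}{2\gamma}\geq2^\Lambda .
\end{equation}
For $v\geq1$, let
\[
z(v)=\min\Bigl(1,\frac{\gamma}{8v}\Bigr)\qquad\text{and}\qquad h(v)=\frac{\log N}{2\log(\tau/z(v))}.
\]
The function $h$ is nonincreasing and at most $\gamma/2$. If $v\leq w$, then $\tau/z(v)\leq N^{3/8}$, and so $h(v)\geq1$.

For a cell $x$, let $u(x)=1+(x_1\bmod w)$. We apply Lemma \ref{Lemma:Counting} with $h_k=h(|k|)$ and
\[
p(x)=\begin{cases}h(u(x))/u(x),&\text{if }u(x)\geq\gamma,\\0,&\text{otherwise.}\end{cases}
\]
Then $p\leq1/2$, and $q/p(x)\leq\tau w\leq N^2$ when $p(x)>0$. This is condition (1).

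For condition (2), let $v=|\hat k|$, $z=z(v)$, and $h=h(v)$. The number of maps in question is at most
\[
\sum_{j\leq h}\binom vj\tau^j\leq\Bigl(\frac\tau z\Bigr)^h\sum_j\binom vjz^j\leq N^{1/2}e^{zv}\leq N^{1/2}e^{(\log N)/8}\leq N^{0.7}\leq\delta,
\]
which is at most $\frac34\delta|k|$ for $|k|\geq2$.

Next we bound $H$ from below. Cut each line of $D$ in direction $1$ into segments at the multiples of $w$. Since $w\leq n_1$, there are at most $2N/w$ segments, and at least $N/(2w)$ of them have full length $w$. If $u=u(x)\geq\gamma$, then $q/p(x)\geq2qu/\gamma\geq\tau u/\gamma\geq2$, and therefore
\[
\log\frac{\tau}{z(u)}=3+\log\frac{\tau u}{\gamma}\leq4\log\frac{q}{p(x)} .
\]
Hence $x$ contributes at least $(\log N)/(8u)$ to $H$. Summing over the full segments and using \eqref{Eqn:Params}, we obtain
\begin{equation}\label{Eqn:HLarge}
H\geq\frac{N}{2w}\cdot\frac{\log N}{8}\cdot\ln\frac{w}{2\gamma}=\Omega(\delta\Lambda\log N).
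\end{equation}

Finally, let $k$ be dyadic and let $v=|k|$. We claim that $\E X_k\leq8Nv/w$. This is clear if $v>w$, so suppose that $v\leq w$. In each segment, at most $2v$ cells $y$ have $u(y)\leq v$ or $u(y)>w-v$. For any other $y$, every cell $x$ in $y+Q(k)$ has $u(x)\geq u(y)>v$. The number $Z$ of nonzero cells in this box then has mean at most $vh(v)/u(y)$. If $Z>h(v)$, then $Z\geq2$ and $Z(Z-1)>h(v)^2/2$. As $\E[Z(Z-1)]\leq(\E Z)^2$, Markov's inequality gives
\[
\P\bigl(Z>h(v)\bigr)\leq2v^2/u(y)^2 .
\]
The sum of these bounds over $u(y)>v$ is at most $2v$. So each segment contributes at most $4v$ to $\E X_k$, and the claim follows.

By the claim and the choice of $w$, every $\eta_k$ is at most $1/2$. There are at most $(2+\log N)^d$ dyadic shapes, whereas $H/\log N=\Omega(N^{1-\varepsilon})$ by \eqref{Eqn:HLarge}. Thus condition (3) holds for large $N$, and Lemma \ref{Lemma:Counting} completes the proof.
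\end{proof}

\subsection{Proofs of Theorems \ref{Thm:Count} and \ref{Thm:Macro}}
Both theorems now follow by matching the bounds of this section with those of Section \ref{Sect:Upper}.

\begin{proof}[Proof of Theorem \ref{Thm:Count}]
The structure in Theorem \ref{Thm:Access}(1) determines $T$ and has $O(\delta\Lambda K\log N)$ bits. This proves the upper bound.

For the lower bound, suppose first that $N$ is large. If $\delta\leq N^{1-\varepsilon}$, we apply Proposition \ref{Prop:Small} and use $\Lambda\leq\log N$. If $\delta>N^{1-\varepsilon}$, we apply Proposition \ref{Prop:Large} and use $K=O(1)$. If $N$ is bounded, then so is $\delta\Lambda K\log N$, and it suffices to note that $\cS(\sigma,\delta)$ contains two constant strings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Macro}]
Cover $D$ by four corner boxes $D_1,\dots,D_4$ as in the proof of Theorem \ref{Thm:Access}, listing the corners in lexicographic order. Then each set $D_t\setminus\bigcup_{t'<t}D_{t'}$ is a box or is empty. Apply Proposition \ref{Prop:Macro} to $D_t$, and intersect the resulting phrases with this set. A chain of pointers that starts in this set follows the scheme for $D_t$ until it ends or enters an earlier box. So there are no cycles, and we obtain the upper bound.

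For the lower bound, we may assume that $N$ is large. Let $\sigma=\lfloor\delta\rfloor$. If $\sigma\geq\sqrt N$, then $\log_\sigma N\leq2$, and otherwise $\delta\log_\sigma N\leq(\sqrt N+1)\log N$. Since $\delta\leq N/2$, in both cases \eqref{Eqn:Range} holds and $\Lambda=\Omega(\log(2N/\delta))$. A macro scheme with $b$ phrases over $\sigma$ letters can be written in $O(b\log N)$ bits, and it determines its string. By Theorem \ref{Thm:Count}, some $T$ in $\cS(\sigma,\delta)$ therefore has $b(T)=\Omega(\delta\Lambda K)$.
\end{proof}

\section{Discussion}\label{Sect:Discussion}

We end with three questions that our results leave open.

\begin{rmk}
When the sides are very unequal, the first structure in Theorem \ref{Thm:Access} can be smaller than the second, but it is also slower. We do not know whether $O(\delta\Lambda K)$ words and access time $O(\log N)$ can be achieved together for all side lengths.
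\end{rmk}

\begin{rmk}
The lower bound in Theorem \ref{Thm:Macro} holds in every dimension, with $K$ in place of $1+\log_\delta n_2$, by the same proof. The upper bound uses two features of the case $d=2$: a search never leaves $R(F)$, and removing the earlier regions from $R(F)$ leaves a box. Both fail for $d\geq3$. Does $O(\delta K\log(2N/\delta))$ remain the correct number of phrases in that case?
\end{rmk}

\begin{rmk}
Our structures can be built in polynomial time, since first occurrences can be found by direct comparison. The two-dimensional block tree admits a linear-time construction \cite{CM}, but it uses only square blocks and a single order. It would be useful to know whether the structures of Theorem \ref{Thm:Access} can also be built in linear time.
\end{rmk}

\end{document}
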